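\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Periods of cuspidal representations by counting submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C33; Secondary 11F70}

\begin{abstract}
An elementary counting identity is proved for submodules of a free module over a polynomial ring. For a quadratic extension $\E/\F$ of finite fields, it gives a short proof of D.~Prasad's theorems on the characters of $\GL_n(\E)$, and of $\GL_n(\F)\times\GL_n(\F)$, which occur in a cuspidal representation of $\GL_{2n}(\F)$. One argument covers both subgroups, in every characteristic. All that it uses about the representation is its character formula.
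\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F$ be a field with $q$ elements. Let $\E$ be either the quadratic extension of $\F$ or the algebra $\F\times\F$, with nontrivial $\F$-automorphism $\sigma$. Viewing $\E^n$ as a vector space over $\F$ makes $\GL_n(\E)$ a subgroup of $\GL_{2n}(\F)$. Let $\pi=\pi(\theta)$ be the cuspidal representation of $\GL_{2n}(\F)$ attached to a character $\theta$ of $\F_{q^{2n}}^\times$ which is regular, that is, whose $2n$ conjugates $\theta^{q^i}$ are distinct. For a character $\chi$ of $\E^\times$, we want to calculate
$$m(\pi,\chi)=\dim\Hom_{\GL_n(\E)}(\pi,\chi\circ\det).$$

The answer is due to Prasad \cite{Pr2}. Leave aside the case where $n=1$ and $\E$ is a field. Then $m(\pi,\chi)$ is $1$ if $\theta=\chi\circ\Nm$ on $\F_{q^n}^\times$, and $0$ otherwise, where $\Nm$ always denotes the norm from $\F_{q^n}$ to $\F$. Chommaux and Matringe \cite{CM} apply this to the conjecture of Prasad and Takloo-Bighash in depth zero.

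For $\E=\F\times\F$, the proof in \cite{Pr2} rests on the determination of degenerate Whittaker models in \cite{Pr1}, itself a substantial calculation with Green's character formula. For $\E$ a field, it uses that case together with Shintani basechange and a double coset analysis of a principal series, and it treats odd and even $n$ separately. For $q$ odd and $\chi$ trivial, one can instead appeal to Lusztig's general theorem on symmetric spaces \cite{Lu}; see \cite{He} and \cite{Hak}.

The proof given here goes directly from Green's formula to the multiplicity. The number of $k$-tuples which generate a finite $\F[t]$-module is a polynomial in $x=q^k$, and the cuspidal character is, up to a factor involving $\theta$, the derivative of this polynomial at $x=1$. Summing the character over $\GL_n(\E)$ thus comes down to counting certain `primitive' submodules of $\E[t]^k$. For $k=1$ these correspond to the monic polynomials over $\E$ with no nonconstant factor in $\F[t]$, which one counts by removing from an arbitrary polynomial its largest factor in $\F[t]$. The same device works for every $k$, and gives a convolution identity. On differentiating it at $x=1$, only the two extreme terms survive, and the theorems follow.

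\section{The cuspidal character as a derivative}

Let $g$ be an endomorphism of a nonzero finite dimensional vector space over $\F$. If its characteristic polynomial is a power of an irreducible polynomial $p$ of degree $d$, write $\dim\ker p(g)=dr$ and put
$$w(g)=d\prod_{i=1}^{r-1}(1-q^{di}).$$
Otherwise put $w(g)=0$. Let $\bar\theta=\frac1{2n}\sum_{i=0}^{2n-1}\theta^{q^i}$ be the average of the conjugates of $\theta$.

The representation $\pi(\theta)$ is specified by its character $\Theta$, given by Green's formula (\cite{Gr}; see also \cite{Ge}, \cite{Pr1}). We have $\Theta(g)=0$ unless the characteristic polynomial of $g\in\GL_{2n}(\F)$ is a power of an irreducible polynomial. In that case, for any eigenvalue $\lambda\in\F_{q^{2n}}^\times$ of $g$,
\begin{equation}\label{green}
\Theta(g)=-w(g)\,\bar\theta(\lambda).
\end{equation}

Counting generating tuples is an idea of P.~Hall \cite{Hal}. The product formula below is used by Cohen and Lenstra \cite{CL}, who let $k\to\infty$. Our interest is in its behaviour at $k=0$.

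\begin{lemma}\label{gen}
Let $g$ be an endomorphism of a nonzero finite dimensional $\F$-vector space $V$, and let $t$ act on $V$ by $g$. There is a polynomial $P_g(x)$ such that, for all $k\geq1$, the number of $k$-tuples generating the $\F[t]$-module $V$ is $P_g(q^k)$. It satisfies
$$P_g(1)=0,\qquad P_g'(1)=w(g).$$
\end{lemma}

\begin{proof}
Let $p$ run over the monic irreducible factors of the characteristic polynomial. Let $d_p=\deg p$, and let $r_p$ be the dimension of $V/pV$ over the field $\F[t]/(p)$, so that $\dim\ker p(g)=d_pr_p$. Every maximal submodule contains some $pV$, so a tuple generates $V$ exactly when it spans every $V/pV$. These conditions are independent, because $V\to\prod_pV/pV$ is onto.

Over a field with $Q$ elements, the proportion of $r\times k$ matrices having rank $r$ is $\prod_{i=0}^{r-1}(1-Q^{i-k})$. We may therefore take
$$P_g(x)=x^{\dim V}\prod_p\prod_{i=0}^{r_p-1}\bigl(1-q^{d_pi}x^{-d_p}\bigr),$$
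which is a polynomial since $\sum_pd_pr_p\leq\dim V$. For each $p$ exactly one factor vanishes at $x=1$, namely $1-x^{-d_p}$, and its derivative there is $d_p$. So $P_g$ has a multiple zero at $1$ if there is more than one $p$. If there is only one, then $P_g'(1)$ is the product defining $w(g)$.
\end{proof}

\section{Submodules under extension of scalars}

Let $R$ be $\F$ or $\E$, and let $f\in R[t]$ be monic. Say that an $R[t]$-submodule $L\subset R[t]^k$ has \emph{index} $f$ if $R[t]^k/L$ is a free $R$-module of finite rank on which $t$ has characteristic polynomial $f$. Over $\F\times\F$, a monic polynomial is a pair of monic polynomials of equal degree, and a free module is a pair of vector spaces of equal dimension.

For $f\in\F[t]$ monic of degree $n\geq1$, let $\nu_\F(f)$ be the number of $\lambda\in\F_{q^n}$ whose characteristic polynomial for the extension $\F_{q^n}/\F$ is $f$. This is $d$ if $f$ is a power of an irreducible polynomial of degree $d$, and $0$ otherwise. The count in the next lemma is classical, cf.\ \cite{So}.

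\begin{lemma}\label{hermite}
For $f\in\F[t]$ monic of degree $n\geq1$, there is a polynomial $B_f(x)$ such that, for all $k\geq1$, the number of submodules of $\F[t]^k$ of index $f$ is $B_f(q^k)$. It satisfies
$$B_f(1)=0,\qquad B_f'(1)=\frac{\nu_\F(f)}{q^n-1}.$$
\end{lemma}

\begin{proof}
By the Hermite normal form, such a submodule is the row span of a unique upper triangular matrix whose diagonal entries $f_1,\dots,f_k$ are monic with product $f$, and in which the $j-1$ entries above $f_j$ have degree less than $\deg f_j$. The number of submodules is therefore
$$\sum_{f_1\cdots f_k=f}\ \prod_{j=1}^kq^{(j-1)\deg f_j}.$$
Write $f=\prod_pp^{m_p}$ with $p$ irreducible of degree $d_p$. The sum is the product over $p$ of the coefficient of $y^{m_p}$ in $\prod_{j=0}^{k-1}(1-q^{d_pj}y)^{-1}$. By the $q$-binomial theorem it equals $B_f(q^k)$, where
$$B_f(x)=\prod_p\prod_{i=1}^{m_p}\frac{q^{d_p(i-1)}x^{d_p}-1}{q^{d_pi}-1}.$$
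Again each $p$ dividing $f$ contributes one simple zero at $x=1$, from $i=1$. If $f=p^m$ with $\deg p=d$, the other factors telescope at $x=1$, giving $B_f'(1)=d/(q^{dm}-1)$.
\end{proof}

Now let $f\in\E[t]$ be monic of degree $n\geq1$. If $f\notin\F[t]$, put $B_f=0$ and $\nu_\F(f)=0$. The number of submodules of $\E[t]^k$ of index $f$ is likewise $A_f(q^k)$ for a polynomial $A_f$, and
\begin{equation}\label{A}
A_f'(1)=\frac{2\,\nu_\E(f)}{q^{2n}-1}.
\end{equation}
If $\E$ is a field, this is Lemma \ref{hermite} with $\E,q^2,x^2$ in place of $\F,q,x$, so that $\nu_\E$ refers to the extension $\F_{q^{2n}}/\E$. If $\E=\F\times\F$, we set $\nu_\E=0$. Then \eqref{A} holds because, for $f=(f_+,f_-)$, the polynomial $A_f=B_{f_+}B_{f_-}$ has a multiple zero at $1$.

The next proposition is the heart of the matter. Its proof passes from generating tuples to submodules as in \cite{CL}, and then imitates the usual count of coprime pairs by greatest common divisors. A factorization in a similar spirit, for lattices over orders, is used by Huang and Jiang \cite{HJ}; see also \cite{Hu}.

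\begin{prop}\label{main}
Let $f\in\E[t]$ be monic of degree $n\geq1$, and let $X_f\subset\M_n(\E)$ be the set of matrices with characteristic polynomial $f$. Regarding these as $\F$-linear maps of $\E^n$, we have
$$\frac1{|\GL_n(\E)|}\sum_{h\in X_f}w(h)=\frac{2\,\nu_\E(f)}{q^{2n}-1}-\frac{\nu_\F(f)}{q^n-1}.$$
\end{prop}

\begin{proof}
Put $C_f=|\GL_n(\E)|^{-1}\sum_{h\in X_f}P_h$. By Lemma \ref{gen}, $C_f(1)=0$, and the left side above is $C_f'(1)$.

Call a submodule $L\subset\E[t]^k$ \emph{primitive} if $L+\F[t]^k=\E[t]^k$. Consider a pair consisting of $h\in X_f$ and a $k$-tuple which generates $\E^n$ over $\F[t]$, with $t$ acting by $h$. It defines an $\E[t]$-linear map $\E[t]^k\to\E^n$ whose restriction to $\F[t]^k$ is onto, so the kernel is primitive of index $f$. Each primitive $L$ of index $f$ comes from exactly $|\GL_n(\E)|$ pairs, one for each $\E$-linear isomorphism $\E[t]^k/L\cong\E^n$. Hence $C_f(q^k)$ is the number of primitive submodules of index $f$.

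We claim that for any $\E[t]$-submodule $L\subset\E[t]^k$, there is a unique $\F[t]$-submodule $M\subset\F[t]^k$ with
$$L+M=\E M.$$
Write $\E=\F\oplus\F\delta$ and $\delta^2=\alpha\delta+\beta$ with $\alpha,\beta\in\F$, so that $\E M=M\oplus\delta M$. Comparing coefficients of $\delta$, the only candidate is
$$M=\{v\in\F[t]^k:\ u+\delta v\in L\text{ for some }u\in\F[t]^k\}.$$
If $u+\delta v\in L$, then also $\delta(u+\delta v)=\beta v+\delta(u+\alpha v)\in L$, so both $v$ and $u$ lie in $M$. Thus $L\subset\E M$, and $\delta v=(u+\delta v)-u\in L+M$. This proves the claim.

If $L$ has finite codimension, so does $M$, which is therefore free of rank $k$. Fix such an $M$, of index $f_1$. A basis of $M$ identifies $M\subset\E M$ with $\F[t]^k\subset\E[t]^k$, and the submodules $L$ belonging to $M$ become exactly the primitive ones. In the exact sequence
$$0\to\E M/L\to\E[t]^k/L\to\E\otimes_\F(\F[t]^k/M)\to0$$
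the last term is free over $\E$, so the middle term is free exactly when the first is. Thus $L$ has index $f$ in $\E[t]^k$ exactly when it has an index $f_2$ in $\E M$ with $f=f_1f_2$. Setting $B_1=C_1=1$ for the constant polynomial $1$, we obtain
\begin{equation}\label{conv}
A_f(x)=\sum_{f_1f_2=f}B_{f_1}(x)\,C_{f_2}(x),
\end{equation}
where $f_1,f_2$ are monic. This holds for $x=q,q^2,q^3,\dots$, and hence identically.

Differentiate \eqref{conv} at $x=1$. A term in which neither $f_1$ nor $f_2$ is $1$ contributes nothing, since both of its factors vanish there. What remains is
$$A_f'(1)=B_f'(1)+C_f'(1),$$
and Lemma \ref{hermite} and \eqref{A} finish the proof.
\end{proof}

\begin{example}
Let $\E$ be a field and $f=(t-1)^2$. Then $X_f$ consists of the identity, for which $r=4$, and $q^4-1$ other unipotent matrices, for which $r=2$. The proposition reads
$$\frac{(1-q)(1-q^2)(1-q^3)+(q^4-1)(1-q)}{q^2(q^2-1)(q^4-1)}=\frac2{q^4-1}-\frac1{q^2-1},$$
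and both sides are $-1/(q^2+1)$.
\end{example}

Write $\langle\ ,\ \rangle_T$ for the usual normalized inner product of functions on a finite group $T$. When $\E$ is a field, write $\Nm_\E$ for the norm from $\F_{q^{2n}}$ to $\E$.

\begin{cor}\label{formula}
For every $n\geq1$ and every character $\chi$ of $\E^\times$,
$$m(\pi,\chi)=\langle\theta,\chi\circ\Nm\rangle_{\F_{q^n}^\times}-2\,\langle\bar\theta,\chi\circ\Nm_\E\rangle_{\F_{q^{2n}}^\times},$$
where the second term is to be omitted if $\E=\F\times\F$.
\end{cor}

\begin{proof}
Let $f\in\E[t]$ be monic of degree $n$. If $ff^\sigma$ is a power of the minimal polynomial over $\F$ of some $\lambda\in\F_{q^{2n}}^\times$, put
$$\phi(f)=\bar\theta(\lambda)\,\chi^{-1}\bigl((-1)^nf(0)\bigr).$$
Otherwise put $\phi(f)=0$. A matrix $h\in X_f$ has determinant $(-1)^nf(0)$ over $\E$, and characteristic polynomial $ff^\sigma$ over $\F$. In particular $\phi(f)=0$ if $h$ is not invertible. By \eqref{green} and Proposition \ref{main},
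\begin{align*}
m(\pi,\chi)&=\frac1{|\GL_n(\E)|}\sum_{h\in\GL_n(\E)}\Theta(h)\chi^{-1}(\det h)
=-\sum_f\frac{\phi(f)}{|\GL_n(\E)|}\sum_{h\in X_f}w(h)\\
&=\frac1{q^n-1}\sum_f\nu_\F(f)\phi(f)-\frac2{q^{2n}-1}\sum_f\nu_\E(f)\phi(f).
\end{align*}
If $f$ is the characteristic polynomial of $\lambda$ for $\F_{q^n}/\F$, or for $\F_{q^{2n}}/\E$, then $ff^\sigma$ is a power of the minimal polynomial of $\lambda$ over $\F$, and $(-1)^nf(0)$ is the corresponding norm of $\lambda$. So the two sums over $f$ are
$$\sum_{\lambda\in\F_{q^n}^\times}\bar\theta(\lambda)\chi^{-1}(\Nm\lambda)
\qquad\text{and}\qquad
\sum_{\lambda\in\F_{q^{2n}}^\times}\bar\theta(\lambda)\chi^{-1}(\Nm_\E\lambda),$$
the second being absent if $\E=\F\times\F$. In the first we may replace $\bar\theta$ by $\theta$, because $\lambda\mapsto\lambda^q$ permutes $\F_{q^n}^\times$ and preserves $\Nm$.
\end{proof}

\section{Linear periods}

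Taking $\E=\F\times\F$, we recover Theorem 4.1 of \cite{Pr2}.

\begin{thm}\label{linear}
Let $\pi=\pi(\theta)$ be a cuspidal representation of $\GL_{2n}(\F)$, $n\geq1$, and let $\chi_1,\chi_2$ be characters of $\F^\times$. The character $(g_1,g_2)\mapsto\chi_1(\det g_1)\chi_2(\det g_2)$ of $\GL_n(\F)\times\GL_n(\F)$ has multiplicity $1$ in $\pi$ if $\theta=(\chi_1\chi_2)\circ\Nm$ on $\F_{q^n}^\times$, and multiplicity $0$ otherwise. Thus some character of this form occurs exactly when $\theta|_{\F_{q^n}^\times}$ factors through $\Nm$.
\end{thm}

\begin{proof}
The character $\chi=\chi_1\times\chi_2$ of $\E^\times$ restricts to $\chi_1\chi_2$ on the diagonal $\F^\times$. Apply Corollary \ref{formula} and the orthogonality of characters of $\F_{q^n}^\times$.
\end{proof}

\section{Twisted-linear periods}

From now on $\E$ is the quadratic field extension of $\F$. The following is the main result of \cite{Pr2}, Theorem 5.3 there.

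\begin{thm}\label{twisted}
Let $\pi=\pi(\theta)$ be a cuspidal representation of $\GL_{2n}(\F)$, $n>1$, and let $\chi$ be any character of $\E^\times$. Then
$$\dim\Hom_{\GL_n(\E)}(\pi,\chi\circ\det)=
\begin{cases}
1&\text{if $\theta(\lambda)=\chi(\Nm\lambda)$ for all $\lambda\in\F_{q^n}^\times$,}\\
0&\text{otherwise.}
\end{cases}$$
In particular, this dimension depends on $\chi$ only through $\chi|_{\F^\times}$.
\end{thm}

\begin{proof}
The character $\chi\circ\Nm_\E$ is invariant under $\lambda\mapsto\lambda^{q^2}$. No conjugate of $\theta$ is, since $\theta$ is regular and $2n>2$. So the second term in Corollary \ref{formula} vanishes, and the first has the stated value.
\end{proof}

As in \cite{Pr2}, the condition can be put in terms of self-duality. We include the standard argument, which for odd $q$ is also in \cite{CM}.

\begin{cor}
For $n>1$, the character $\chi\circ\det$ of $\GL_n(\E)$ occurs in $\pi$ exactly when $\pi\cong\pi^\vee\otimes(\chi|_{\F^\times}\circ\det)$.
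\end{cor}

\begin{proof}
Let $\mu$ be the character $\lambda\mapsto\chi(\Nm\lambda^{1+q^n})$ of $\F_{q^{2n}}^\times$, which is $\chi$ composed with the norm to $\F$. In Green's parametrization the representation on the right is $\pi(\theta^{-1}\mu)$, and it is isomorphic to $\pi$ exactly when $\theta^{1+q^j}=\mu$ for some $0\leq j<2n$. As $\mu^q=\mu$, this equation gives $\theta^{q^{2j}}=\theta$, so $j$ is $0$ or $n$.

If $j=0$, then $\theta^{2(q-1)}=1$. This forces $\theta^{q^2-1}=1$ (for even $q$, note that $\theta$ has odd order), contrary to regularity. For $j=n$ the equation is the condition in Theorem \ref{twisted}, because $\lambda\mapsto\lambda^{1+q^n}$ maps onto $\F_{q^n}^\times$.
\end{proof}

\begin{remark}
Corollary \ref{formula} also accounts for the exceptional behaviour at $n=1$ noted in \cite{Pr2}. The subtracted term is then $\langle\theta+\theta^q,\chi\rangle_{\E^\times}$. So $\pi|_{\E^\times}$ is the sum, with multiplicity one, of the characters agreeing with $\theta$ on $\F^\times$ other than $\theta$ and $\theta^q$.
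\end{remark}

\end{document}
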